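\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Exceptional triangle-free quasi-symmetric designs]{On the finiteness of exceptional triangle-free quasi-symmetric designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quasi-symmetric design with block size $k$ and intersection numbers $0$ and $y$ is triangle-free if no three of its blocks are mutually disjoint. Baartmans and Shrikhande showed that such a design satisfies $2\le k/y\le y+1$. Limaye, Sane and Shrikhande conjectured in 1987 that both inequalities are strict for only finitely many designs. We prove this conjecture. The parameters of a design give an integer point on a surface, and the proof has two steps: (i) auxiliary functions with bounded denominators show that any infinite set of these points has an infinite subset on a curve; (ii) no such curve exists, as we see by intersecting its image in a plane with a fixed rational curve.
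\end{abstract}
\maketitle

\section{Introduction}

A $2$-$(v,k,\lambda)$ design is \emph{quasi-symmetric} if the intersections of distinct blocks have exactly two sizes, the \emph{intersection numbers}. In this paper these are $0$ and $y$, with $0<y<k$. Such a design is \emph{triangle-free} if it has no three mutually disjoint blocks. Disjointness then defines a strongly regular graph without triangles on the blocks.

Baartmans and Shrikhande \cite{BS} proved that the integer $m=k/y$ of a triangle-free design satisfies
\[
2\le m\le y+1,
\]
and they characterized the two extremal cases. The design is called \emph{exceptional} if $2<m<y+1$. Limaye, Sane and Shrikhande \cite{LSS} expressed the parameters in terms of $m$ and $y$, and showed that the block size of an exceptional design is not a prime power. They conjectured that there are only finitely many exceptional designs. Finiteness is known for each fixed $k$, by Sane and Shrikhande \cite{SaS}, and for each fixed $y\geq 2$; see Meyerowitz, Sane and Shrikhande \cite{MSS}. The monograph \cite{SS} gives further background. To our knowledge the conjecture has remained open.

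\begin{example}\label{ex}
In the extremal cases, $(v,k,\lambda)$ is one of
\begin{equation}\label{families}
\begin{gathered}
(4y,\ 2y,\ 2y-1),\qquad \bigl(y(y^2+3y+1),\ y(y+1),\ y^2+y-1\bigr),\\
\bigl((y+1)(y^2+2y-1),\ y(y+1),\ y^2\bigr).
\end{gathered}
\end{equation}
The first family belongs to the Hadamard $3$-designs. For $y=2$ the other two are realized by the Witt design on $22$ points and its residual. Three known parameter sets of exceptional type (cf.\ \cite{SS}) are
\[
(232,36,15),\qquad (5290,345,56),\qquad (1174581,13770,392),
\]
with $y=6$, $23$ and $162$ respectively.
\end{example}

We first rewrite the parameter relations of \cite{BS,LSS} in terms of the eigenvalues $r$ and $-s$ of the disjointness graph.

\begin{theorem}\label{reduction}
Let $\mathcal D$ be a triangle-free design. If $\mathcal D$ is not exceptional, then its parameters are among \eqref{families}. If $\mathcal D$ is exceptional, then there are integers $r,s,h$ with $1\le r<s$ and $h\ge1$ such that
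\begin{equation}\label{main}
h(r+1)(s^2-r^2)=(r^2-s)(r^2+r-s),
\end{equation}
and these integers determine $v$, $k$, $\lambda$ and $y$.
\end{theorem}

The three parameter sets of Example \ref{ex} correspond to $(r,s,h)=(5,9,1)$, $(14,21,9)$ and $(84,120,78)$. We show that solutions of this kind cannot go on forever.

\begin{theorem}[Main result]\label{mainthm}
Equation \eqref{main} has only finitely many integer solutions with $1\le r<s$ and $h\ge1$. Consequently, up to isomorphism there are only finitely many exceptional triangle-free designs, and every other triangle-free design has parameters as in \eqref{families}.
\end{theorem}

Bounded auxiliary functions with integer values were used to classify designs and two-distance sets by Xiang \cite{X}, by Bannai, Bannai, Xiang, Yu and Zhu \cite{BBXYZ}, and by Bannai, Bannai, Lee, Xiang and Yu \cite{BBLXY}. The principle goes back to Runge; see Bombieri \cite{Bo} for curves and Levin \cite{Le} for higher dimensions. Corvaja and Zannier \cite{CZ} study divisibility between values of polynomials by blowing up their common zeros in the plane, and Lemma \ref{local} is a calculation of that kind. We use an explicit auxiliary function when $s/r$ is bounded. When $s/r$ is unbounded, we obtain one by counting dimensions, with weights adapted to the growth of $s$. No computer calculation is needed.

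Section 2 collects the facts we need on designs and on integer points. Section 3 proves Theorem \ref{reduction}. Section 4 studies equation \eqref{main}, and Section 5 deduces Theorem \ref{mainthm}. Section 6 lists some remaining questions.

\section{Preliminaries}

\subsection{Quasi-symmetric designs}
A $2$-$(v,k,\lambda)$ design, with $2\le k<v$ and $\lambda\geq 1$, is a family of $k$-subsets (blocks) of a set of $v$ points such that any two points lie in exactly $\lambda$ blocks. Every point lies in the same number $R>\lambda$ of blocks, and
\begin{equation}\label{basic}
\lambda(v-1)=R(k-1).
\end{equation}
Let $b$ be the number of blocks. The $v\times b$ incidence matrix $N$ satisfies $NN^{T}=(R-\lambda)I+\lambda J$, where $J$ is the all-one matrix. Hence $b\ge v$. If $b=v$, then any two blocks meet in $\lambda$ points, so a quasi-symmetric design has $b>v$. See \cite{SS} for these facts.

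\subsection{Integral functions}
An element of a field is integral over a subring if and only if it lies in every valuation ring of the field that contains the subring \cite[Corollary 5.22]{AM}. We use integrality to control denominators.

\begin{lemma}\label{denom}
Let $V$ be an affine variety defined and irreducible over $\Q$, and let $F\in\Q(V)$ be integral over the coordinate ring $\Q[V]$. Then the values of $F$ at the integer points of $V$ where it is defined have a common denominator.
\end{lemma}

\begin{proof}
For a suitable positive integer $C$, the function $CF$ satisfies a monic equation whose coefficients are integer polynomials in the coordinates. Its value at an integer point is both rational and an algebraic integer.
\end{proof}

\subsection{Integer points on curves}

\begin{theorem}[Siegel, see {\cite[Theorem IX.4.3]{Si}}]\label{siegel}
If $f\in\mathbb Z[X]$ is a cubic with distinct roots, then $Y^2=f(X)$ has finitely many integer solutions.
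\end{theorem}

For an absolutely irreducible affine curve $\Gamma$, let $\widetilde\Gamma$ be its smooth projective model. Let $S\subset\widetilde\Gamma(\mathbb C)$ be the finite set of points at which some coordinate has a pole. A function on $\Gamma$ is integral over the coordinate ring exactly when it has no pole outside $S$. The next lemma is a standard form of Runge's theorem (cf.\ \cite{Bo}).

\begin{lemma}\label{runge}
Let $\Gamma$ be an affine curve, defined and irreducible over $\Q$, that contains an infinite sequence of distinct integer points. Then $\Gamma$ is absolutely irreducible and $S$ is a single Galois orbit. If $\varphi\in\Q(\Gamma)$ tends to $0$ (respectively $\infty$) along the sequence, then $\varphi$ has a zero (respectively a pole) at every point of $S$.
\end{lemma}

\begin{proof}
A rational point lies on all the conjugate components of $\Gamma$, so there is only one component. By compactness, a subsequence converges to a point $O\in\widetilde\Gamma(\mathbb C)$. Since the coordinates are unbounded, $O\in S$.

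Suppose that $O'\in S$ is not conjugate to $O$. By the Riemann--Roch theorem there is a nonconstant $F\in\Q(\Gamma)$ all of whose poles are conjugates of $O'$. Along the subsequence, the values of $F$ converge, and they have a common denominator by Lemma \ref{denom}. So $F$ takes one value infinitely often, a contradiction.

The last assertion holds at $O$ by continuity, and hence at the conjugates of $O$.
\end{proof}

\section{The equation of a triangle-free design}

\begin{proof}[Proof of Theorem \ref{reduction}]
Put $r=m-1$, $s=(R-\lambda)/y-r$ and $h=y-r$. Let $A$ be the adjacency matrix of the graph in which two blocks are adjacent when they are disjoint. From $N^TN=kI+y(J-I-A)$ we get
\[
A=rI+J-y^{-1}N^TN .
\]
The space $\mathbb R^b$ is the orthogonal sum of three nonzero subspaces: $\mathbb R\one$, $U=N^T(\one^\perp)$ and $\ker N$. The matrix $A$ acts on them as the scalars $\kappa$, $-s$ and $r$, where $\kappa$ is the valency. As rational eigenvalues of an integer matrix, $r$ and $s$ are integers. Also $r\ge1$, because $y<k$.

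It follows that $(A-rI)(A+sI)=\mu J$ for some $\mu$. Compare the entries at an edge, where $A^2$ vanishes, and on the diagonal. This gives
\[
\mu=s-r,\qquad \kappa=rs+\mu .
\]
The entries at non-edges show that $\mu$ is the number of common neighbours of two non-adjacent vertices. In particular $\mu\ge0$.

Fix a point $p$ and let $\chi\in\mathbb R\one+U$ be the characteristic vector of the blocks through $p$. Then $(A+sI)\chi$ is a multiple of $\one$. Evaluating at a block through $p$ gives $(A+sI)\chi=s\one$. Applying $A-rI$, we obtain $\mu R=s(\kappa-r)$, that is, $\mu(R-s)=rs(s-1)$.

Now let $B$ be a block not containing $p$. The equation $(A+sI)\chi=s\one$ says that $B$ is disjoint from exactly $s$ blocks through $p$. Counting incidences between the points of $B$ and the blocks through $p$ gives $k\lambda=y(R-s)$. Together with $R-\lambda=y(r+s)$, these relations yield
\begin{equation}\label{params}
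R=s+m\lambda,\qquad m\mu\lambda=rs(s-1),\qquad y(r+s)=s+r\lambda .
\end{equation}

Suppose that $\mu=0$. Then no two vertices have a common neighbour, so $r^2=\kappa\le1$. Hence $r=s=1$ and $m=2$, and \eqref{params} and \eqref{basic} give the first family in \eqref{families}.

Suppose that $\mu\ge1$. Eliminating $\lambda$ from \eqref{params} gives
\begin{equation}\label{yform}
(h+r)\,m\mu(s+r)=s\bigl(m\mu+r^2(s-1)\bigr).
\end{equation}
Subtracting $rm\mu(s+r)$ from both sides turns this into \eqref{main}. If $h<0$, then $r^2<s<r^2+r$. The right side of \eqref{main} would then have absolute value at most $r^2/4<s^2-r^2$, which is impossible. If $h=0$, then $m=y+1$ and $s\in\{r^2+r,\,r^2\}$, and we get the other two families in \eqref{families}. If $h\ge1$, then $r\ne1$, since $2(s^2-1)>(s-1)(s-2)$ for $s\ge 2$. Thus $\mathcal D$ is exceptional exactly when $\mu\geq1$ and $h\ge1$.

In that case $y=r+h$ and $k=my$, while $\lambda$, $R$ and $v$ are determined by \eqref{params} and \eqref{basic}.
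\end{proof}

\section{Integer solutions of the equation}

In this section a \emph{solution} is an integer triple $(r,s,h)$ with $1\le r<s$ and $h\ge1$ that satisfies \eqref{main}. A \emph{sequence of solutions} is always infinite, with distinct terms. We write
\[
m=r+1,\qquad \mu=s-r,\qquad q=s+r,\qquad x=s/m .
\]
Every solution has $x\ge1$. As in \eqref{yform}, equation \eqref{main} is equivalent to
\begin{equation}\label{Pform}
(h+r)\,m\mu q=sP,\qquad P=m\mu+r^2(s-1)=(r^2+r+1)q-r(r+2)m .
\end{equation}

\begin{lemma}\label{first}
Every solution has $s<r^2$. Along any sequence of solutions, $r\to\infty$ and $x^2/m\to0$.
\end{lemma}

\begin{proof}
Suppose that $s\ge r^2$. The right side of \eqref{main} is positive, so $s>r^2+r$. It is then smaller than $(s-r)(s+r)$, a contradiction. Hence $s<r^2$, and so $r\to\infty$. Now \eqref{main} gives $h(s^2-r^2)<r^3$, whence
\[
\frac{x^2}{m}<\frac{s^2}{r^3}<\frac1h+\frac1r .
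\]

It remains to show that each value of $h$ occurs finitely often. As an equation in $s$, \eqref{main} reads
\[
(hm-1)s^2+r(2r+1)s-r^2m(r+h)=0 .
\]
Its discriminant is $r^2\Delta(m)$, where $\Delta(m)=4hm^3+4h(h-1)m^2-4hm+1$. So $\Delta(m)$ is a square. Since $\Delta(0)>0$ and $\Delta(\frac1{2h})=\frac1{2h^2}-\frac1h<0$, the cubic $\Delta$ has three distinct real roots, and Theorem \ref{siegel} applies.
\end{proof}

\subsection{Auxiliary functions}
Regard $r,s$ as indeterminates and $h$ as the rational function defined by \eqref{main}. We call $F\in\Q(r,s)$ \emph{integral} if it is integral over $\Q[r,s,h]$. By Lemma \ref{denom}, an integral function has bounded denominators on the solutions.

A valuation $\nu$ is \emph{centred} at a point $(r_0,s_0)$ if
\[
e:=\min\{\nu(r-r_0),\,\nu(s-s_0)\}>0 .
\]
For a valuation that is trivial on $\Q$, any two independent linear polynomials vanishing at the point give the same minimum $e$.

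\begin{lemma}\label{local}
Let $\nu$ be a valuation of $\Q(r,s)$ that is nonnegative on $\Q[r,s,h]$, and suppose that $\nu(m\mu q)>0$. Then $\nu$ is described by one row of the following table.
\[
\begin{array}{c|ccc|c}
\text{centre }(r_0,s_0)&\nu(m)&\nu(\mu)&\nu(q)&\text{further condition}\\ \hline
(-1,0)&e&0&0&\\
(1,1)&0&e&0&\\
(-2,2)&0&0&e&\\
(-1,1)&e&0&e&\nu(q+m)\ge2e\\
(0,0)&0&e\le\nu(\mu)\le2e&e&
\end{array}
\]
\end{lemma}

\begin{proof}
By \eqref{Pform},
\begin{equation}\label{val}
\nu(m)+\nu(\mu)+\nu(q)\le\nu(s)+\nu(P).
\end{equation}
So both $m\mu q$ and $sP$ vanish in the residue field. On the lines $m=0$, $\mu=0$ and $q=0$, the polynomial $sP$ equals $s(s-1)$, $r^3(r-1)$ and $r^2(r+1)(r+2)$ respectively. This gives the five centres and the zero entries of the table.

At the first three centres, \eqref{val} and the two expressions for $P$ give, in turn, $\nu(m)\le\nu(s)$, $\nu(\mu)\le\nu(s-1)$ and $\nu(q)\le\nu(r+2)$. This proves the first three rows.

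At $(-1,1)$ we have $\nu(m)+\nu(q)\le\nu(P)$ and $P=q+m+rmq-m^3$. If $\nu(m)\ne\nu(q)$, then $\nu(P)=e$, which is too small. So $\nu(m)=\nu(q)=e$ and $\nu(P)\ge2e$. It follows that $\nu(q+m)\ge2e$.

At $(0,0)$ we use $P=m\mu+r^2(s-1)$. If $\nu(q)>e$, then $\nu(\mu)=\nu(s)=\nu(P)=e$, contrary to \eqref{val}. Hence $\nu(q)=e$. If $\nu(\mu)>2e$, then $\nu(r)=\nu(s)=e$ and $\nu(P)=2e$, again contrary to \eqref{val}.
\end{proof}

Thus, for a function whose denominator divides a power of $m\mu q$, integrality need only be checked on the five rows of the table. Put $H=s(s-1)+m\mu=sq-rm$ and define
\begin{equation}\label{defs}
z=\frac{H}{mq}=x-\frac rq,\qquad u=\frac{xq}{\mu},\qquad
g=uz=\frac{sH}{m^2\mu}=x+\frac{x^2(s-1)}{\mu},\qquad w=(g+1)z .
\end{equation}
These four functions are positive on solutions. We have $2z+1=2x+\mu/q$, $\mu=m(x-1)+1$ and $q=m(x+1)-1$. Combining these with $u\mu=xq$ gives
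\begin{equation}\label{ident}
x(2u+1)=2g+u,\qquad m\bigl(x(x+1)-u(x-1)\bigr)=x+u .
\end{equation}

\begin{lemma}\label{gw}
The functions $g$ and $w$ are integral.
\end{lemma}

\begin{proof}
The polynomial $H$ vanishes at every centre except $(-2,2)$, so $\nu(H)\ge e$ at those four centres. At $(-1,1)$ we even have $\nu(H)\ge2e$, because $H=q+m+(s-1)q-m^2$. Also $\nu(s)\ge e$ at $(-1,0)$ and $(0,0)$. The table now shows that $\nu(g)\ge0$ in every row, and that $\nu(z)\ge0$ except at $(-2,2)$, where $\nu(z)=-e$. At that point $g$ is regular with value $-1$. Hence $\nu(g+1)\ge e$ and $\nu(w)\ge0$.
\end{proof}

If $m\to\infty$ with $x=t$ fixed, then $(g,w)$ tends to $(G(t),W(t))$, where
\begin{align*}
G(t)&=\frac{t(t^2+t-1)}{t-1}=(t+1)^2+\frac1{t-1},\\
W(t)&=\frac{(t^3+t^2-1)(t^2+t-1)}{t^2-1}=t(t+1)^2+\frac1{t^2-1}.
\end{align*}
The next lemma restricts where a curve of solutions can meet this rational curve. Let
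\[
\Pi(t)=t\,(t^2+t-1)(t^3+t^2-1)(2t^2+3t-1).
\]
Its four factors are irreducible over $\Q$.

\begin{lemma}\label{meet}
Let $\Gamma$ be a curve in $(r,s,h)$-space, defined and irreducible over $\Q$, that contains infinitely many solutions.
\begin{enumerate}
\item The function $g$ is nonconstant on $\Gamma$ and its set of poles is $S$. The function $w$ has no pole outside $S$.
\item If $O\in\widetilde\Gamma(\mathbb C)$ and $t\in\mathbb C\setminus\{\pm1\}$ satisfy $g(O)=G(t)$ and $w(O)=W(t)$, then $\Pi(t)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The curve lies on the surface \eqref{main}, and $m\mu q$ does not vanish identically on it. By Lemma \ref{gw}, the functions $g$ and $w$ have no pole outside $S$.

Suppose that $g$ is constant on $\Gamma$. On solutions we have $0<z<x\le g$, so $w$ is bounded on the solutions in $\Gamma$. Having bounded denominators, $w$ takes some value infinitely often and is therefore constant on $\Gamma$. Then $z$ and $u$ are positive constants. By \eqref{ident}, $x$ and $m$ are constant as well, which is absurd. So $g$ has a pole. By Lemma \ref{runge}, it has a pole at every point of $S$.

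(2) Since $g(O)$ is finite, $O\notin S$, and so $m(O)$ is finite. Suppose that $\Pi(t)\ne0$. Then $G(t)+1=(t^3+t^2-1)/(t-1)\ne0$. From $z=w/(g+1)$ and $u=g/z$ we obtain
\[
z(O)=\frac{t^2+t-1}{t+1}\ne0,\qquad u(O)=\frac{t(t+1)}{t-1},\qquad 2u(O)+1=\frac{2t^2+3t-1}{t-1}\ne0 .
\]
The first identity in \eqref{ident} gives $x(O)=t$. The second then becomes $0=2t^2/(t-1)$, a contradiction.
\end{proof}

We will use the following observation twice. If a nonzero polynomial in $\Q[r,s]$ vanishes on infinitely many solutions, then infinitely many of these lie on a curve $\Gamma$ as in Lemma \ref{meet}. This holds because $h$ is a rational function of $r$ and $s$.

\subsection{Solutions with $x$ bounded}

\begin{proposition}\label{bounded}
There is no sequence of solutions along which $x$ is bounded.
\end{proposition}

\begin{proof}
We use the integral function $2w-g=(2z-1)g+2z$. Every solution satisfies
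\[
0<2z-1=\frac{2(\mu-1)}m+\frac\mu q<\frac{3\mu}m,\qquad \frac{g\mu}{m}\le x^2+x^3,\qquad z<x .
\]
Hence $0<2w-g<3x^3+3x^2+2x$. If $x$ is bounded along a sequence, then $2w-g$ takes one value $C\in\Q$ infinitely often. As a function of $r$ and $s$ it is nonconstant, since it has a pole along $q=0$. So there is a curve $\Gamma$ as in Lemma \ref{meet} on which $2w-g=C$.

Consider the quartic
\[
K(t)=(t+1)\bigl(2W(t)-G(t)-C\bigr)=2t^4+5t^3+3t^2-(C+1)t-(C+2).
\]
Note that $K(-1)=-1$. Let $t\ne1$ be a root of $K$. Since $g$ is nonconstant, some $O\in\widetilde\Gamma(\mathbb C)$ has $g(O)=G(t)$. Then $w(O)=(G(t)+C)/2=W(t)$, and Lemma \ref{meet} gives $\Pi(t)=0$.

So every root of $K$ is a root of $(t-1)\Pi(t)$. Therefore $K$ is a constant multiple of $(2t^2+3t-1)^jM(t)$, where $0\le j\le2$ and $M\in\mathbb Z[t]$ is monic. The roots of $K$ have sum $-5/2$, which forces $j=1$. Comparing the three leading coefficients now gives $M(t)=t^2+t+\frac12$, a contradiction.
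\end{proof}

\subsection{Solutions with $x$ unbounded}

\begin{proposition}\label{oncurve}
Every sequence of solutions with $x\to\infty$ has a subsequence that lies on a curve defined and irreducible over $\Q$.
\end{proposition}

\begin{proof}
Since $r<s<r^2$, we may assume that $\log s/\log r\to\beta\in[1,2]$. For a positive integer $n$, let $V_n$ be the $\Q$-span of the monomials $r^is^j$ with
\[
i+\beta j\le 1.98\,(1+\beta)\,n .
\]
Because $(1+\beta)^2\ge4\beta$,
\[
\dim V_n=\frac{1.98^2(1+\beta)^2}{2\beta}\,n^2+O(n)\ge 7.84\,n^2+O(n).
\]
We impose the following homogeneous linear conditions on $E\in V_n$. The right column gives their number, up to $O(n)$.
\begin{center}
\begin{tabular}{l|c}
$E$ vanishes to order at least $2n$ at $(-1,0)$ & $2n^2$\\
$E$ vanishes to order at least $n$ at $(1,1)$ and at $(-2,2)$ & $n^2$\\
$E$ is a combination of the $m^i(q+m)^j$ with $i+2j\ge3n$ & $9n^2/4$\\
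$E$ is a combination of the $q^i\mu^j$ with $i+j\ge2n$ and $i+2j\ge3n$ & $5n^2/2$
\end{tabular}
\end{center}
For the last count, the excluded exponents fill the triangle $i+j<2n$ together with the triangle with vertices $(2n,0)$, $(3n,0)$, $(n,n)$. In all there are $7.75\,n^2+O(n)$ conditions. So we can fix a large $n$ and a nonzero $E\in V_n$ satisfying all of them.

We claim that
\[
F=\frac{E}{(m^2\mu q)^n}
\]
is integral. In the first four rows of Lemma \ref{local}, the denominator has valuation $2ne$, $ne$, $ne$ and $3ne$ respectively, and the conditions show that $\nu(E)$ is at least as large. In the last row it suffices to check that
\[
(i-n)e+(j-n)\nu(\mu)\ge0
\]
for each monomial $q^i\mu^j$ of $E$. If $j\ge n$, this follows from $\nu(\mu)\ge e$ and $i+j\ge2n$. If $j<n$, it follows from $\nu(\mu)\le2e$ and $i+2j\ge3n$. The claim is proved.

Along the sequence we have $\mu\sim q\sim s$, since $x\to\infty$. Hence
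\[
(m^2\mu q)^n=r^{2(1+\beta)n+o(1)},\qquad |E|\le r^{1.98(1+\beta)n+o(1)} .
\]
So $F\to0$. Since $F$ has bounded denominators, $E$ vanishes at all but finitely many terms of the sequence.
\end{proof}

We have no control over the curve obtained in this way. The next argument applies to curves of every degree and genus.

\begin{proposition}\label{nocurve}
No curve defined and irreducible over $\Q$ contains a sequence of solutions with $x\to\infty$.
\end{proposition}

\begin{proof}
Suppose that $\Gamma$ is such a curve. Put $\omega=w+g+\frac32$ and
\[
\Omega(t)=W(t)+G(t)+\frac32=(t+1)^3+\frac32+\frac3{2(t-1)}-\frac1{2(t+1)} .
\]
The binomial expansion gives
\begin{equation}\label{cusp}
\Omega(t)=G(t)^{3/2}+O(1/t)\qquad(t\to+\infty).
\end{equation}

\emph{Step 1: the behaviour at infinity.} From \eqref{defs},
\[
g=G(x)-\frac{x^2(2x-1)}{(x-1)\mu},\qquad z=\frac{x^2+x-1}{x+1}+\frac{x}{(x+1)q}.
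\]
Along the sequence $\mu\sim q\sim mx$. So $g=G(x)+O(x/m)$ and $w=W(x)+O(x^2/m)$. By \eqref{cusp} and Lemma \ref{first},
\[
\omega-g^{3/2}=O\Bigl(\frac1x+\frac{x^2}m\Bigr)\longrightarrow0 .
\]
Hence $(\omega^2-g^3)/\omega$ tends to $0$ along the sequence. By Lemma \ref{runge}, this function vanishes at every point of $S$. Since $g$ has a pole at each of these points, we have $\omega=\pm g^{3/2}+o(1)$ near each of them.

\emph{Step 2: the relation between $g$ and $\omega$.} Let $f(g,Y)$ be the characteristic polynomial of $\omega$ for the finite extension $\Q(\Gamma)/\Q(g)$. By Lemma \ref{meet}(1), $\omega$ is finite wherever $g$ is finite. So $f\in\Q[X,Y]$, and for $X\in\mathbb C$
\[
f(X,Y)=\prod_{g(O)=X}\bigl(Y-\omega(O)\bigr),
\]
where the points $O$ are counted with multiplicity.

By Step 1, each root of $f(\tau^2,Y)$ is $\pm\tau^3+o(1)$ as $\tau\to+\infty$. The sum of the roots is a polynomial in $\tau^2$. So the two signs occur equally often, say $n\ge1$ times each. For every fixed $Z$ it follows that
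\[
f(\tau^2,\tau^3Z)=\tau^{6n}(Z^2-1)^n+o(\tau^{6n-3}).
\]
Therefore
\begin{equation}\label{shape}
f(X,Y)=(Y^2-X^3)^n+\sum_{2i+3j\le6n-4}c_{ij}X^iY^j .
\end{equation}
Every term of the sum has $i+j\le3n-2$ and $j\le2n-2$.

\emph{Step 3: restriction to the rational curve.} Define
\[
T(t)=(t-1)^{3n}(t+1)^{2n}f\bigl(G(t),\Omega(t)\bigr).
\]
At $t=1+\varepsilon$ we have $G=\varepsilon^{-1}+4+O(\varepsilon)$ and $\Omega=\frac32\varepsilon^{-1}+O(1)$. So \eqref{shape} gives
\[
f(G,\Omega)=(-1)^n\varepsilon^{-3n}\Bigl(1+\tfrac{39}4n\varepsilon+O(\varepsilon^2)\Bigr).
\]
At $t=-1+\varepsilon$, the function $G$ is bounded and $\Omega=-(2\varepsilon)^{-1}\bigl(1-\frac32\varepsilon+O(\varepsilon^2)\bigr)$. So \eqref{shape} gives
\[
f(G,\Omega)=(2\varepsilon)^{-2n}\bigl(1-3n\varepsilon+O(\varepsilon^2)\bigr).
\]
Thus $T$ is a polynomial in $\Q[t]$, and
\begin{equation}\label{values}
T(1)=(-4)^n,\qquad T(-1)=(-2)^n,\qquad \frac{T'(1)}{T(1)}=\frac{43n}4,\qquad \frac{T'(-1)}{T(-1)}=-\frac{9n}2 .
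\end{equation}
Now let $t\to+\infty$. By \eqref{cusp} and Step 2, $n$ of the factors of $f(G(t),\Omega(t))$ are $o(1)$, and the other $n$ are $O(t^3)$. Hence
\begin{equation}\label{degree}
\deg T<8n .
\end{equation}

\emph{Step 4: the roots of $T$.} Let $t$ be a root of $T$. Then $t\ne\pm1$, and some point $O$ has $g(O)=G(t)$ and $\omega(O)=\Omega(t)$. So $w(O)=W(t)$, and $\Pi(t)=0$ by Lemma \ref{meet}(2). Since $T$ has rational coefficients,
\[
T(t)=C\,t^{n_1}(t^2+t-1)^{n_2}(t^3+t^2-1)^{n_3}(2t^2+3t-1)^{n_4}
\]
with $C\ne0$ and integers $n_i\ge0$. This gives $|T(1)/T(-1)|=2^{n_4}$, so $n_4=n$ by \eqref{values}. The logarithmic derivatives in \eqref{values} give
\[
n_1+3n_2+5n_3+\tfrac74n=\tfrac{43}4n,\qquad -n_1+n_2-n_3+\tfrac12n=-\tfrac92n .
\]
Adding these equations yields $n_2+n_3=n$, and the second yields $n_1=5n+n_2-n_3$. Consequently
\[
\deg T=n_1+2n_2+3n_3+2n=7n+3n_2+2n_3\ge9n ,
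\]
which contradicts \eqref{degree}.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Suppose that \eqref{main} has infinitely many integer solutions with $1\le r<s$ and $h\ge1$. By Proposition \ref{bounded}, $x$ is unbounded on them, so there is a sequence of solutions with $x\to\infty$. By Proposition \ref{oncurve}, a subsequence lies on a curve defined and irreducible over $\Q$. This contradicts Proposition \ref{nocurve}.

By Theorem \ref{reduction}, the exceptional designs therefore have only finitely many parameter sets $(v,k,\lambda)$. Each parameter set belongs to finitely many designs up to isomorphism. By the same theorem, all other triangle-free designs have parameters as in \eqref{families}.
\end{proof}

\section{Discussions}

We close with three questions that are not answered here.

(1) Are $(5,9,1)$, $(14,21,9)$ and $(84,120,78)$ the only solutions of \eqref{main} with $1\le r<s$ and $h\ge1$? The function $g$ takes the values $6$, $7$ and $8$ on them. We have not derived a numerical bound for the solutions. A first step would be to compute the polynomials $E$ of Proposition \ref{oncurve} for a finite set of ranges covering $1\le\beta\le2$.

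(2) Fix $c\ge1$, and suppose that for any two disjoint blocks, exactly $c$ blocks are disjoint from both. The relations \eqref{params} still hold, now with $\mu=s-r+c$. There are finitely many such designs for each fixed $y\ge2$ \cite{MSS}. Is the number of those with $\mu\ge1$ finite when $y$ is allowed to vary?

(3) One can also let both intersection numbers be positive and forbid three blocks that pairwise meet in the smaller number; see \cite{Pa,MMS}. Is every such design the complement of one with disjoint blocks? This problem has one more free parameter, and our argument does not cover it.

\end{document}
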